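\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof of an $\varepsilon$-regularity theorem]
{A direct proof of the $\varepsilon$-regularity theorem for line bundle mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the $\varepsilon$-regularity theorem of Han and Yamamoto
\cite{HanYamamoto} for the line bundle mean curvature flow.
At a small scale $\tau$, the Gaussian density equals $1+\frac{\tau}{2}|\II|^2$ up to controlled errors,
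where $\II$ is the second fundamental form of the gradient graph of the potential.
This Taylor expansion replaces the blow-up limit, the self-shrinkers and the Liouville type theorem
of the original proof. We also make a necessary correction to the normalization in the statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
White \cite{White} showed that a smooth mean curvature flow has bounded curvature
wherever its Gaussian density ratios are close to one.
Han and Yamamoto \cite{HanYamamoto} gave a counterpart for the line bundle mean curvature flow
of Jacob and Yau \cite{JacobYau}.
In this paper, we derive their theorem from a computation of two Gaussian moments.
We begin with the statement and leave earlier work to the next section.

\subsection{Basic notions}
Let $(X,g)$ be a K\"ahler manifold of complex dimension $n$, with K\"ahler form
$\omega=(\sqrt{-1}/2)g_{\bar kj}dz^j\wedge d\bar z^k$.
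A Hermitian metric $h$ on a holomorphic line bundle $L\to X$ has curvature
$F(h)=\frac12F_{\bar kj}dz^j\wedge d\bar z^k$, where $F_{\bar kj}=-\partial_j\partial_{\bar k}\log h$.
Its {\em angle} $\theta$ is the sum of the arctangents of the eigenvalues of $K:=(g^{j\bar k}F_{\bar kl})$.

\begin{definition}[\cite{JacobYau}]
A smooth family $h_t=\exp(-u(t))h_0$, $t\in[0,T)$, is a {\em line bundle mean curvature flow}
if $\partial_tu=\theta-\hat\theta$ for some constant $\hat\theta\in\R$.
\end{definition}

\subsection{Key assumptions}
We write $B(r)$ for the open ball of radius $r$ about $0\in\R^n$.

\begin{definition}[\cite{HanYamamoto}]
Let $\varphi:B(4r)\times B(r')\to U'\subset X$ be a holomorphic chart with coordinates $z=x+\sqrt{-1}y$.
The metric $g$ is {\em semi-flat} on $U'$ if the matrix $(g_{\bar kj})$ is real and independent of $y$.
A Hermitian metric $h$ is {\em graphical} on $U'$, with respect to a nowhere vanishing holomorphic section
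$e\in\Gamma(U',L)$, if $\phi:=-\log h(\bar e,e)$ is independent of $y$.
\end{definition}

\subsection{The main theorem}
Put $U:=\varphi(B(r)\times B(r'))$ and $V:=U\times[0,T)$. For $Q=(p,t)\in V$, put
\[
\dist_g(Q,V):=\min\{d_g(p,X\setminus U),\sqrt t,\sqrt{T-t}\},\qquad
\delta(t):=\min\{1,\sqrt t,\sqrt{T-t}\}.
\]
The theorem involves two quantities from \cite{HanYamamoto}: the Gaussian density $\bar\Theta$,
recalled in Section \ref{sec:graph}, and a scale invariant $C^{3,\alpha}$-quantity $K_{3,\alpha;V}$,
recalled in Section \ref{sec:main}.

The conclusion printed in \cite[Theorem 1.4]{HanYamamoto} is $K_{3,\alpha;V}(g,\phi)\le C$,
and it needs a correction.
Adding a linear function of $(x,t)$ to $\phi$ only changes $e$ and $\hat\theta$, so it preserves the hypotheses.
However, it can make $K_{3,\alpha;V}(g,\phi)$ arbitrarily large; see Remark \ref{rem:examples}.
We denote by $K'_{3,\alpha;V}$ the same quantity with this dependence removed.
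Namely, the affine part of $\phi$ in $x$ is subtracted at the base point, as it is in $\bar\Theta$,
and the term $|\partial_t\phi|$ is omitted.
(That term always satisfies $|\partial_t\phi+\hat\theta|<n\pi/2$.)
Below, the hypotheses are exactly those of \cite{HanYamamoto}.
Part (ii) is the corrected conclusion, part (iii) bounds the uncorrected quantity, and both follow from (i).

\begin{theorem}\label{thm:main}
Let $(X,g)$ be semi-flat on a bounded open set $U'=\varphi(B(4r)\times B(r'))$,
and let $\alpha\in(0,1)$ and $A>0$.
These data determine constants $\varepsilon,C,C_{j,k}>0$ for which the following holds.
Let $\{h_t\}_{t\in[0,T)}$, $T<\infty$, be a line bundle mean curvature flow of a holomorphic line bundle $L\to X$,
graphical on $U'$ with respect to a section $e$ for all $t$.
Suppose that $\sup_V|F(h_t)|\le A$ and that
\begin{equation}\label{eq:hyp}
\bar\Theta(h,Q,t)\le1+\varepsilon
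\end{equation}
whenever $Q=(p,T')\in U\times(0,T)$ and $0<T'-t<\dist_g(Q,V)^2$.
Then $\phi=-\log h(\bar e,e)$ has the following properties, where $D$ denotes differentiation in $x$.
\begin{itemize}
\item[(i)] $|\partial_t^jD^k\phi|\le C_{j,k}\,\delta(t)^{2-2j-k}$ on $U\times(0,T)$ whenever $2j+k\ge3$.
\item[(ii)] $K'_{3,\alpha;V}(g,\phi)\le C$.
\item[(iii)] If $m:=\sup_V|\partial_t\phi|<1$, then $K_{3,\alpha;V}(g,\phi)\le C(1+\sup_V|D\phi|)/(1-m)$.
\end{itemize}
\end{theorem}

\subsection{The strategy of the proof}
There are two keys.
\begin{itemize}
\item[(a)] The graph of $D\phi$ moves by its mean curvature plus a bounded term,
and $\bar\Theta$ is essentially its Gaussian area.
\item[(b)] Pick a point where the curvature $\II$ of the graph is almost maximal, and rescale so that $|\II|=1$ there.
By Taylor's formula, the Gaussian area at scale $\tau$ is at least $1+\tau/2-C\tau^{3/2}$,
up to an error which is small if the curvature was large.
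For one fixed small $\tau$, this violates \eqref{eq:hyp}.
\end{itemize}
These two give the interior estimate, with no monotonicity formula and no limit of flows.
Since $K_{3,\alpha;V}$ is defined with balls which do not shrink under rescaling,
the theorem also requires an estimate up to $\partial U$.
For that purpose alone, we use Huisken's classical computation to carry the density bound slightly beyond $U$.
The only regularity theory we quote is the linear Schauder estimate.

\subsection{Organization of this paper}
Section \ref{sec:background} reviews earlier work.
Sections \ref{sec:graph} and \ref{sec:expansion} establish (a) and (b).
Section \ref{sec:boundary} treats points near $\partial U$,
and Section \ref{sec:main} completes the proof.

\section{Background}\label{sec:background}
In this section, we compare our argument with the original one and give the sources of its ingredients.

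\subsection{The works of White and of Han and Yamamoto}
The proof in \cite{HanYamamoto}, which is the only one we know, rebuilds the scheme of \cite{White} for Hermitian metrics.
It introduces tangent and normal bundles of a metric, proves a divergence theorem and monotonicity formulas for them,
classifies the self-shrinkers which exist for all time, and applies this to the limit of a sequence of counterexamples.
From this scheme we keep the selection of a point of almost maximal curvature;
see also \cite[Appendix C]{HaslhoferKleiner}.
We use no result of \cite{HanYamamoto} or \cite{White}.
The passage from $h$ to the graph of $D\phi$ is the mirror correspondence of Leung, Yau and Zaslow \cite{LeungYauZaslow}.
For constant $g$, it is well known that this graph moves by mean curvature; see \cite{SmoczykWang}.

\subsection{Gaussian areas}
The closest precedent for (b) is due to Bernstein \cite[Proposition 2.1]{Bernstein},
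who builds on Karp and Pinsky \cite{KarpPinsky}.
He expands the Gaussian area of a fixed submanifold at small scales
and deduces rigidity theorems without monotonicity.
In Euclidean space his coefficient of $\tau$ is $\frac12|\II|^2-\frac14|H|^2$, which has no sign in general.
Our observation is that the motion of the submanifold cancels the second term,
and that the resulting expansion is enough for $\varepsilon$-regularity.
In Section \ref{sec:boundary}, we use a localized form of Huisken's formula \cite{Huisken,Ecker},
and we move the center of the Gaussian as Colding and Minicozzi do for self-shrinkers
\cite[Lemma 7.10]{ColdingMinicozzi}.
All these computations are carried out below.

\section{Gradient graph and Gaussian density}\label{sec:graph}
In this section, we express the flow and the hypothesis \eqref{eq:hyp} in terms of the graph of $D\phi$.
From now on, $h$ is as in Theorem \ref{thm:main} with $\varepsilon\le1$.
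Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on the fixed data of the theorem.

Put $\gamma:=4(g_{\bar kj})$. Since $(F_{\bar kj})=\frac14D^2\phi$, we have $K=\gamma^{-1}D^2\phi$ and
\begin{equation}\label{eq:pde}
\partial_t\phi=\tr\arctan(\gamma^{-1}D^2\phi)-\hat\theta\ \text{ on }B(4r),\qquad
|D^2\phi|\le C\ \text{ on }B(r).
\end{equation}
We give $B(4r)\times\R^n$ the metric $G:=\gamma(x)\oplus\gamma(x)^{-1}$.
We only work over $B(2r)$, where $G$ is uniformly equivalent to the Euclidean metric
and has bounded derivatives of every order. Put
\[Z(x,t):=(x,D\phi(x,t)),\qquad M_t:=Z(B(4r),t).\]
The metric induced by $G$ on $M_t$ is $\eta=\gamma(I+K^2)$.
We denote its volume measure by $\mu$ and the mean curvature vector with respect to $G$ by $H$.

\begin{lemma}\label{lem:flow}
There is a smooth field $\beta(x)$ of $\R^{2n}$-valued bilinear forms, determined by $g$,
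such that every local parametrization $Y$ of $\{M_t\}$ satisfies
\begin{equation}\label{eq:flow}
\partial_tY\equiv\eta^{ij}\bigl(Y_{ij}+\beta(Y_i,Y_j)\bigr)\pmod{TM_t},\qquad\eta_{ij}=G(Y_i,Y_j).
\end{equation}
In particular, the $G$-normal velocity of $M_t$ is $H+b$, with $|b|\le C$ over $B(2r)$.
\end{lemma}

\begin{proof}
Differentiation of \eqref{eq:pde} gives
\[
\partial_t\phi_k=\tr\bigl((I+K^2)^{-1}\partial_kK\bigr)
=\eta^{ij}\bigl(\phi_{kij}-(\partial_k\gamma_{il})\gamma^{lm}\phi_{mj}\bigr).
\]
The last term in the parentheses is bilinear in the horizontal part of $Z_i$ and the vertical part of $Z_j$.
This defines $\beta$ and proves \eqref{eq:flow} for $Y=Z$.
A reparametrization changes both sides by tangent vectors.
If $\Gamma$ denotes the Christoffel symbols of $G$, then $b$ is the normal part of the trace of $\beta-\Gamma$
over an orthonormal basis of $TM_t$, so it is bounded.
\end{proof}

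Let $B_\ell(a)$ denote the Euclidean ball in $\R^{2n}$. We define
\begin{gather*}
\psi_a(Z):=G_Z(Z-a,Z-a),\qquad
\rho_{a,\tau}:=(4\pi\tau)^{-n/2}\exp\Bigl(-\frac{\psi_a}{4\tau}\Bigr),\\
\Theta_\ell(a,t,\tau):=\int_{M_{t-\tau}\cap B_\ell(a)}\rho_{a,\tau}\,d\mu .
\end{gather*}

We now recall $\bar\Theta$. Let $Q=(\varphi(x_0,y_0),T')$, $a=Z(x_0,T')$ and $\tau=T'-t$, and put
\[A_Q\phi:=\phi-\phi(x_0,T')-D\phi(x_0,T')\cdot(x-x_0).\]
The squared length of the position section of $A_Q\phi$ in \cite{HanYamamoto} is $\psi_a(Z(x,t))$.
Hence the definition given there reads
\[
\bar\Theta(h,Q,t):=\frac{(2\sqrt2)^n}{\mathrm{Vol}}\int_{U'}\rho_{a,\tau}\,
\tilde f\Bigl(\frac{\sqrt{\psi_a}}{\lambda_0r}\Bigr)\sqrt{\det(I+K^2)}\,\frac{\omega^n}{n!}.
\]
Here $\mathrm{Vol}=(2^n\det g_{\bar kj}(x_0))^{1/2}|B(r')|$ is the volume of the fiber,
$\lambda_0^2>0$ is the infimum of the eigenvalues of $(g_{\bar kj})$,
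and $\tilde f:\R\to[0,1]$ is a cut-off function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
Integrating in $y$, we obtain
\begin{equation}\label{eq:density}
\bar\Theta(h,Q,t)=\int_{M_t}\rho_{a,\tau}\,\tilde f\Bigl(\frac{\sqrt{\psi_a}}{\lambda_0r}\Bigr)
\sqrt{\frac{\det\gamma(x)}{\det\gamma(x_0)}}\,d\mu .
\end{equation}

\begin{lemma}\label{lem:hyp}
There is $c_0\in(0,1)$ such that
\[\Theta_\ell(Z(x,t),t,\tau)\le(1+C\ell)(1+\varepsilon)\]
whenever $\ell\le c_0$ and $0<\sqrt\tau\le c_0\min\{r-|x|,\delta(t)\}$.
\end{lemma}

\begin{proof}
The point $Q=(\varphi(x,0),t)$ has $\dist_g(Q,V)\ge c\min\{r-|x|,\delta(t)\}$,
so \eqref{eq:hyp} applies at time $t-\tau$ if $c_0$ is small.
On $B_\ell(Z(x,t))$, the cut-off in \eqref{eq:density} equals $1$ and the last factor is $1+O(\ell)$.
\end{proof}

\section{Expansion of the density}\label{sec:expansion}
In this section, we show that the density controls the curvature.
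Let $\II$ be the Euclidean second fundamental form of $M_t$.
We call a cylinder $P_\ell(a,t):=B_\ell(a)\times(t-\ell^2,t]$ {\em admissible}
if $\ell\le1$ and its closure lies in $B(2r)\times\R^n\times(0,T)$.
We use three standard facts.
\begin{itemize}
\item[(F1)] We have $|Du(x)|\le C(\sigma^{-1}\sup|u|+\sigma\sup|D^2u|)$,
where the suprema are taken over the ball of radius $\sigma$ about $x$.
\item[(F2)] Let $M^n$ be properly embedded in $B_1(0)$ with $|\II|\le2$, and let $q\in M\cap B_{1/2}(0)$.
Then $M$ contains a graph through $q$ over the disc of radius $c_1(n)$ in its tangent plane at $q$,
with second derivatives bounded by $C(n)$.
This graph contains the component of $q$ in $M\cap B_{c_1}(q)$. See \cite{Langer,Breuning}.
\item[(F3)] Let $\partial_su=a^{ij}u_{ij}+f$ be a uniformly parabolic scalar equation on a backward cylinder.
Then bounds for $\sup|u|$ and for the parabolic $C^{0,\alpha}$-norms of $a^{ij}$ and $f$
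give a parabolic $C^{2,\alpha}$-bound for $u$ on each smaller cylinder with the same top center
\cite[Theorem 4.9]{Lieberman}.
\end{itemize}

\begin{lemma}\label{lem:graph}
Let $a\in M_{t_0}$, and suppose that $|\II|\le2/\ell$ in an admissible cylinder $P_\ell(a,t_0)$.
Let $E:\R^{2n}\to(\R^{2n},G_a)$ be a linear isometry which maps $\R^n\times\{0\}$ onto $T_aM_{t_0}$.
Then there is a smooth $\R^n$-valued function $w(\xi,s)$, defined for $|\xi|\le c$ and $-c^2\le s\le0$, such that
\[a+\ell E(\xi,w(\xi,s))\in M_{t_0+\ell^2s}\cap B_\ell(a),\qquad|\partial_s^jD^kw|\le C_{j,k}.\]
At $(0,0)$, we have $w=0$, $Dw=0$ and $\partial_sw=\Delta w+O(\ell)$.
\end{lemma}

\begin{proof}
In $B_1(0)$, the submanifolds $M'_s:=\ell^{-1}(M_{t_0+\ell^2s}-a)$ have $|\II|\le2$,
and hence bounded normal speed by \eqref{eq:flow}.
Follow the points of $M'_0$ near $0$ backward along the normal velocity.
They move by $O(|s|)$; let $q_s$ be the position of $0$.
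For a unit vector $v\in T_0M'_0$ and small $|s|$, the arc of $M'_0$ over the segment $[0,\sqrt{|s|}\,v]$
becomes an arc in $M'_s\cap B_{c_1}(q_s)$ from $q_s$ to $q_s+\sqrt{|s|}\,v+O(|s|)$.
By (F2), this endpoint is within $O(|s|)$ of $q_s+T_{q_s}M'_s$.
Thus $T_{q_s}M'_s$ is within $O(\sqrt{|s|})$ of $T_0M'_0$.
By (F2) and the implicit function theorem, the sheets through $q_s$ can therefore be written as
$E(\xi,w(\xi,s))$ on a cylinder of uniform size, with $|w|+|Dw|+|D^2w|\le C$.

In the coordinates given by $a+\ell E(\cdot)$, the metric $\ell^{-2}G$ is Euclidean at the origin
and Euclidean up to $O(\ell)$ in each $C^k$, while $\beta$ is $O(\ell)$ in each $C^k$.
So \eqref{eq:flow} becomes
\[\partial_sw=\eta^{ij}(\xi,w,Dw)\,w_{ij}+\ell f(\xi,w,Dw),\qquad\eta^{ij}(0,0,0)=\delta^{ij},\]
where $\eta^{ij}$ is uniformly elliptic and $\eta^{ij}$, $f$ are smooth with uniform bounds.
Hence $|\partial_sw|\le C$, and (F1) gives $|Dw(\xi,s)-Dw(\xi,s')|\le C|s-s'|^{1/2}$ on a smaller cylinder.
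Each component of $w$ thus solves a scalar equation to which (F3) applies.
Differentiating the equation and applying (F3) repeatedly, we bound all derivatives.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:taylor}
In the situation of Lemma \ref{lem:graph}, for $0<\tau\le c^2$ we have
\[\Theta_\ell(a,t_0,\tau\ell^2)\ge1+\frac\tau2\,|D^2w(0,0)|^2-C\tau^{3/2}-C\ell .\]
\end{lemma}

\begin{proof}
We integrate only over the graph of $w$.
Replacing $\ell^{-2}G$ by the Euclidean metric multiplies the exponent and the volume element by $1+O(\ell)$,
and so changes this Gaussian integral by $O(\ell)$.
With $\xi=\sqrt\tau z$ and $d\nu:=(4\pi)^{-n/2}\exp(-|z|^2/4)\,dz$, we get
\[
\Theta_\ell(a,t_0,\tau\ell^2)\ge\int_{|z|\le c/\sqrt\tau}
\exp\Bigl(-\frac{|w|^2}{4\tau}\Bigr)\sqrt{\det(I+Dw^{T}Dw)}\;d\nu-C\ell,
\]
where $w$ and $Dw$ are evaluated at $(\sqrt\tau z,-\tau)$. Put
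\[q(z):=\tfrac12w_{ij}(0,0)z^iz^j-\Delta w(0,0).\]
In the next two formulas, $O(\cdot)$ may contain a fixed power of $1+|z|$. Taylor's formula gives
\[w=\tau q+O(\tau\ell+\tau^{3/2}),\qquad Dw=\sqrt\tau\,Dq+O(\tau).\]
Therefore the integrand equals
\[1+\tau\Bigl(\frac12|Dq|^2-\frac14|q|^2\Bigr)+O(\tau^{3/2}+\ell).\]
We may integrate the main terms over all of $\R^n$, at the cost of $O(\tau^{3/2})$.
After a rotation, any given component of $q$ has the form $\frac12\sum_i\kappa_i((z^i)^2-2)$.
Under the probability measure $\nu$, the variables $(z^i)^2$ are independent, with mean $2$ and variance $8$. Hence
\[\int|Dq|^2\,d\nu=\int|q|^2\,d\nu=2|D^2w(0,0)|^2,\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:curv}
There are $\varepsilon_0,R_0>0$ with the following property.
Let $R\le R_0$, let $P_{2R}(a_*,t_*)$ be admissible, and suppose that
\[\Theta_R(a,t,\tau)\le1+\varepsilon_0\]
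for all $(a,t)\in P_R(a_*,t_*)$ with $a\in M_t$ and all $0<\tau\le R^2$.
Then $|\II|\le4/R$ in $P_{R/2}(a_*,t_*)$.
\end{proposition}

\begin{proof}
Put $d(a,t):=R-\max\{|a-a_*|,\sqrt{t_*-t}\}$.
Let $(a,t_0)$ maximize $d\,|\II|$ among the points of the flow in the closure of $P_R(a_*,t_*)$.
It suffices to show that the maximum is less than $2$.
If it is not, then $\ell:=1/|\II|(a,t_0)\le d(a,t_0)/2$.
In $P_\ell(a,t_0)$ we then have $d\ge d(a,t_0)/2$, and so $|\II|\le2/\ell$.
Thus Lemma \ref{lem:taylor} applies, and $|D^2w(0,0)|\ge c$ because $|\II|(a,t_0)=1/\ell$.
For small $\tau$, it gives
\[\Theta_R(a,t_0,\tau\ell^2)\ge1+c\tau-C\tau^{3/2}-CR_0 .\]
Fix $\tau\le1$ so small that $2\varepsilon_0:=c\tau-C\tau^{3/2}>0$, and then fix $R_0<\varepsilon_0/C$.
With these choices, the inequality contradicts the assumption.
\end{proof}

\begin{remark}\label{rem:interior}
Let $a_*=Z(x_*,t_*)$ and $R=c\min\{r-|x_*|,\delta(t_*)\}$.
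If $c$ and $\varepsilon$ are small, Lemma \ref{lem:hyp} already supplies the assumption of Proposition \ref{prop:curv}.
So the interior curvature estimate is proved,
and a reader who needs Theorem \ref{thm:main} (i) only with $\min\{r-|x|,\delta(t)\}$
in place of $\delta(t)$ can skip the next section.
\end{remark}

\section{Density near the boundary}\label{sec:boundary}
In this section, we verify the assumption of Proposition \ref{prop:curv} with a radius independent of $r-|x_*|$.
No bound for $D^2\phi$ outside $B(r)$ is used.

\begin{proposition}\label{prop:boundary}
Let $N$ be sufficiently large and $\varepsilon\le1/N$.
For $(x_*,t_*)\in B(r)\times(0,T)$, put $a_*:=Z(x_*,t_*)$ and $R:=N^{-n-1}\delta(t_*)$. Then
\[\Theta_R(a,t_0,\tau)\le1+CN^{-1/2}\]
for all $(a,t_0)\in P_R(a_*,t_*)$ and $0<\tau\le R^2$, where $C$ is independent of $N$.
\end{proposition}

\begin{proof}
{\em Step 1: interior centers.}
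For $0<\sigma\le c\,\delta(t_*)$, put $x_\sigma:=(1-\sigma/(c_0r))x_*$,
so that $|x_\sigma-x_*|\le\sigma/c_0\le r-|x_\sigma|$.
Let $|t-t_*|\le3\sigma^2$. Then Lemma \ref{lem:hyp} applies at $(x_\sigma,t)$ for all $\tau\le\sigma^2$.
By \eqref{eq:pde}, the function $\phi(\cdot,t)-\phi(\cdot,t_*)+\hat\theta(t-t_*)$ is $O(\sigma^2)$
and has bounded Hessian on $B(r)$. So (F1) and \eqref{eq:pde} give
\[|Z(x_\sigma,t)-a_*|\le C\sigma .\]
In particular, the kernel with center $Z(x_\sigma,t)$ and $\tau=\sigma^2$ is at least $c\sigma^{-n}$ on $B_\sigma(a_*)$.
Using Lemma \ref{lem:hyp} with $\ell=C\sigma$ and $t=t'+\sigma^2$, we get
\begin{equation}\label{eq:area}
\mu(M_{t'}\cap B_\sigma(a_*))\le C\sigma^n\quad\text{for }R\le\sigma\le c\,\delta(t_*),\ \ t_*-3R^2\le t'\le t_* .
\end{equation}
Also, the point $o:=Z(x_{2R},t_0)$ satisfies $|o-a_*|\le CR$ and $\Theta_{NR}(o,t_0,2R^2)\le1+C/N$.

We move $(o,t_0)$ to the origin and dilate parabolically by $1/R$, keeping the notation.
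Now $|a|\le C$, and on $B_N:=B_N(0)$ we have $|DG|+|b|\le CR$ and $|D^2G|\le CR^2$.
By \eqref{eq:area}, $\mu(M_t\cap B_\sigma)\le C\sigma^n$ for $1\le\sigma\le N$ and $-2\le t\le0$.
Below, $\nabla$, $\langle\,,\rangle$, $\top$ and $\perp$ refer to $G$,
and integrals are over $M_{-\tau}$ with respect to $\mu$.

Choose $0\le\chi\le1$ with compact support in $B_N$, equal to $1$ on $B_{N/2}$,
and with $|\nabla\chi|+|\nabla^2\chi|\le C/N$. For $0\le s\le2$ and $0<\tau\le2$, put
\[
\rho_s:=\rho_{sa,\tau},\qquad S_s:=H+\frac{\nabla^\perp\psi_{sa}}{4\tau},\qquad I_s(\tau):=\int\chi\rho_s .
\]
Since $\rho_s\le CN^{-n}$ on $B_N\setminus B_{N/2}$, the area bound gives
\begin{equation}\label{eq:tails}
\int(|\nabla\chi|+|\nabla^2\chi|)\rho_s\le\frac CN,\qquad\text{and}\qquad
\int\chi(1+|Z|^2)\rho_s\le C\ \text{ if }\tau\ge1 .
\end{equation}
With $d:=|Z-sa|$, direct differentiation gives, on $B_N$,
\begin{equation}\label{eq:psi}
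\nabla\psi_{sa}=2(Z-sa)+O(Rd^2),\qquad\nabla^2\psi_{sa}=2G+O(Rd).
\end{equation}

{\em Step 2: changing the scale.}
We drop the subscripts for a moment. With $t=-\tau$, the first variation formula reads
\[-I'(\tau)=\int\bigl(\chi\,\partial_t\rho+\langle\nabla(\chi\rho)-\chi\rho H,H+b\rangle\bigr).\]
We add the divergence theorem $\int(\operatorname{div}_MW+\langle H,W\rangle)=0$
for $W=\chi\nabla\rho-\rho\nabla\chi$ and complete the square. This gives
\[
-I'(\tau)=\int\chi\rho\bigl(\mathcal E-|S|_G^2-\langle S,b\rangle\bigr)
+\int\rho\bigl(\langle b,\nabla\chi\rangle-\tr_M\nabla^2\chi\bigr),
\]
where
\[\mathcal E:=\frac{2n-\tr_M\nabla^2\psi}{4\tau}+\frac{|\nabla\psi|_G^2-4\psi}{16\tau^2}.\]
By \eqref{eq:psi}, $|\mathcal E|\le CR\tau^{-1/2}(z+z^3)$ with $z:=d/\sqrt\tau$.
If $z\le\tau^{-1/12}$, then $z+z^3\le C\tau^{-1/4}$.
Otherwise $\tau^{-n/2}\le z^{6n}$, and so $(z+z^3)\rho\le C$.
In both cases $|\mathcal E|\rho\le CR\tau^{-3/4}(\rho+1)$.
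Since $RN^n\le1/N$, we conclude from \eqref{eq:tails} that
\[-I'(\tau)+\frac12\int\chi\rho|S|_G^2\le\frac CN\,\tau^{-3/4}\bigl(I(\tau)+1\bigr).\]
As $I(2)\le C$, Gronwall's inequality gives $I\le C$. Hence, for $0<\tau_1\le\tau_2\le2$,
\begin{equation}\label{eq:mono}
I_s(\tau_1)+\frac12\int_{\tau_1}^{\tau_2}\Bigl(\int\chi\rho_s|S_s|_G^2\Bigr)d\tau\le I_s(\tau_2)+\frac CN .
\end{equation}
We have $I_0(2)\le1+C/N$ by Step 1, and $I_0(\tau)\to1$ as $\tau\to0$ because the flow is smooth and $0\in M_0$.
So \eqref{eq:mono} provides a scale $\tau=\tau_2\in[1,2]$ at which
\begin{equation}\label{eq:good}
I_0(\tau_2)\le1+\frac CN,\qquad\int\chi\rho_0|S_0|_G^2\le\frac CN .
\end{equation}

{\em Step 3: moving the center.}
Fix $\tau=\tau_2$ and let $0\le s\le1$. We regard $a$ as a constant vector field, so that $\nabla a=O(R)$.
By \eqref{eq:psi}, $\partial_s\psi_{sa}=-\langle\nabla\psi_{sa},a\rangle+O(Rd^2)$.
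Using \eqref{eq:tails}, and then the divergence theorem for $W=\chi\rho_sa$, we find
\[
\partial_sI_s=\int\chi\rho_s\frac{\langle\nabla\psi_{sa},a\rangle}{4\tau}+O(N^{-1})
=\int\chi\rho_s\langle S_s,a\rangle+O(N^{-1}).
\]
By \eqref{eq:psi} again, $S_s=S_0-sa^\perp/(2\tau)+O(R(1+|Z|^2))$,
and the middle term contributes $-s|a^\perp|_G^2/(2\tau)\le0$ to $\langle S_s,a\rangle$.
Moreover $2\psi_{sa}=\psi_0+\psi_{2sa}-2s^2G(a,a)$, so that $\rho_s^2\le C\rho_0\rho_{2s}$.
By the Cauchy--Schwarz inequality, \eqref{eq:tails} and \eqref{eq:good},
\[
\partial_sI_s\le C\Bigl(\int\chi\rho_0|S_0|_G^2\Bigr)^{1/2}I_{2s}^{1/2}+\frac CN\le CN^{-1/2}.
\]
Thus $I_1(\tau_2)\le1+CN^{-1/2}$, and \eqref{eq:mono} gives $I_1(\tau)\le1+CN^{-1/2}$ for all $\tau\le1$.
Since $\chi=1$ on $B_1(a)$, this is the assertion.
\end{proof}

\section{$\varepsilon$-regularity theorem}\label{sec:main}
In this section, we recall the $K_{3,\alpha}$-quantity and deduce Theorem \ref{thm:main}.

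Fix a background metric $\bar g$ on $X$.
For a function $f$ on $V$, a point $Q=(p,t_0)\in V$ and $\lambda>0$,
put $f_\lambda(\cdot,t):=\lambda f(\cdot,t_0+t/\lambda)$.
Let $\mathcal B$ be the set of points $(p',t)$ in the domain of $f_\lambda$ with $d_{\bar g}(p,p')<1$ and $|t|<1$. Put
\[
\|f\|'_{Q,\lambda}:=\sup_{\mathcal B}\bigl(|\partial_t\nabla f_\lambda|+|\nabla^3f_\lambda|\bigr)
+[\partial_t\nabla f_\lambda]_{\alpha;\mathcal B}+[\nabla^3f_\lambda]_{\alpha;\mathcal B},
\]
where the connection, the norms and the parabolic H\"older seminorms are those of $\lambda g$.
(How to compare tensors at different points is left open in \cite{HanYamamoto}.
We form H\"older quotients in the chart $U$, that is, componentwise and with distances measured in $U$.)
Let $\|f\|_{Q,\lambda}$ be the same expression with $|\partial_tf_\lambda|$ added inside the supremum.
The quantity of \cite{HanYamamoto} and its corrected form are
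\begin{align*}
K_{3,\alpha;V}(g,\phi)&:=\sup_{Q\in V}\ \dist_g(Q,V)\cdot\inf\{\sqrt\lambda\mid\|\phi\|_{Q,\lambda}\le1\},\\
K'_{3,\alpha;V}(g,\phi)&:=\sup_{Q\in V}\ \dist_g(Q,V)\cdot\inf\{\sqrt\lambda\mid\|A_Q\phi\|'_{Q,\lambda}\le1\}.
\end{align*}
Points with $t_0=0$ contribute zero. The proof below is unaffected if $\lambda$ is restricted to integers.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $N$ so large that $CN^{-1/2}\le\varepsilon_0$ in Proposition \ref{prop:boundary}
and $N^{-n-1}\le\min\{R_0,r/4,1/4\}$. Put $\varepsilon:=1/N$.

(i) Let $(x_*,t_*)$, $a_*$ and $R$ be as in Proposition \ref{prop:boundary}.
By Proposition \ref{prop:curv}, Lemma \ref{lem:graph} applies at $(a_*,t_*)$ with $\ell=R/2$.
Write $E(\xi,w(\xi,0))=(Y'(\xi),Y''(\xi))\in\R^n\times\R^n$. Then
\[D\phi(x_*+\ell Y'(\xi),t_*)=D\phi(x_*,t_*)+\ell Y''(\xi).\]
In particular $DY''(0)=D^2\phi(x_*,t_*)DY'(0)$.
So the Hessian bound in \eqref{eq:pde} gives $|v|\le C|E(v,0)|\le C|DY'(0)v|$ for all $v\in\R^n$.
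By the chain rule, each derivative of $Y''\circ(Y')^{-1}$ at $0$ is bounded. That is,
\[|D^k\phi(x_*,t_*)|\le C_k\ell^{2-k}\qquad(k\ge2).\]
Since $\ell$ is a fixed multiple of $\delta(t_*)$, this is (i) for $j=0$.
The other cases follow by differentiating \eqref{eq:pde} and by induction on $j$.

(ii) and (iii) Let $Q=(p,t_0)$ with $\delta:=\delta(t_0)>0$.
Let $f$ be $\phi$ or $A_Q\phi$, and put $\Lambda:=1+|Df(Q)|$.
On $\Omega:=U\times\{|t-t_0|\le\delta^2/2\}$ we have $\delta(t)\ge\delta/2$,
and $|Df|\le C\Lambda$ by \eqref{eq:pde} and (i).
Each component $\Psi$ of $\partial_t\nabla f$ or $\nabla^3f$ is a linear combination of the entries of
$\partial_tD\phi$, $D^3\phi$, $D^2\phi$ and $Df$, with fixed coefficients that are smooth on $\overline{B(r)}$.
By (i),
\[|\Psi|+\delta|D\Psi|+\delta^2|\partial_t\Psi|\le C\Lambda\delta^{-1}\quad\text{on }\Omega,\]
and hence $[\Psi]_{\alpha;\Omega}\le C\Lambda\delta^{-1-\alpha}$.
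The rescaling multiplies the norms of these two tensors by $\lambda^{-1/2}$
and their H\"older seminorms by $\lambda^{-(1+\alpha)/2}$, and it leaves $\partial_tf$ unchanged.
For $\lambda\ge2\delta^{-2}$, the set $\mathcal B$ corresponds to a subset of $\Omega$. Therefore
\[
\|f\|'_{Q,\lambda}\le\frac{C\Lambda}{\sqrt\lambda\,\delta},\qquad
\|f\|_{Q,\lambda}\le\sup_V|\partial_t\phi|+\frac{C\Lambda}{\sqrt\lambda\,\delta}.
\]
Finally, $\dist_g(Q,V)\le C\delta$.
So the first inequality with $f=A_Q\phi$, for which $\Lambda=1$, gives (ii).
The second with $f=\phi$ gives (iii).
\end{proof}

\begin{remark}\label{rem:examples}
Both differences between $K'_{3,\alpha;V}$ and $K_{3,\alpha;V}$ are needed.
Take $X=\mathbb C$, the trivial bundle and $e=1$.
\begin{itemize}
\item[(a)] Let $g_{\bar11}=1$, $\hat\theta=-2$ and $\phi=2t$.
Then $F=0$, and $\bar\Theta\le1$ by \eqref{eq:density}.
But $|\partial_t\phi_\lambda|=2$ for every $\lambda$, so $K_{3,\alpha;V}(g,\phi)=\infty$.
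\item[(b)] Let $g_{\bar11}=\exp(2x)$, $\hat\theta=0$ and $\phi=\kappa x$ with $\kappa\in\R$.
Again $F=0$. By \eqref{eq:density}, $\bar\Theta$ is independent of $\kappa$ and tends to $1$ uniformly as $\tau\to0$,
so \eqref{eq:hyp} holds if $T$ is small.
In the flat local coordinate $\zeta=\exp z$, we have $\nabla^3\phi=\kappa\nabla^3\log|\zeta|$,
and $\nabla^3\log|\zeta|\ne0$.
Hence $K_{3,\alpha;V}(g,\phi)\to\infty$ as $\kappa\to\infty$, although $\partial_t\phi=0$.
\end{itemize}
The same examples show that neither a restriction on $\partial_t\phi$
nor the dependence on $D\phi$ can be omitted from (iii).
\end{remark}

\end{document}
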